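\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of empirical approximation of $L_p$ norms for $p\in(0,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Kosov recently found the sharp order of the moments of
\[
\sup_{p_0\le p\le2}\ \sup_{x\in E,\ \|x\|_p\le1}
\Bigl|\sum_{j=1}^m\zeta_j|x_j|^p\Bigr|,
\]
where the $\zeta_j$ are independent and subgaussian and $E$ is an
$N$-dimensional subspace with small coordinate functionals. They deduced that,
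under a Nikolskii inequality, $O(N\log N)$ independent points discretize all
the $L_p$ norms with $p\in[p_0,2]$ on an $N$-dimensional space of functions.

We give a short proof of both theorems, with smaller constants. It keeps their
representation of fractional powers on symmetric tensors, but does without the
trace estimate on which their argument rests. Instead, a Poisson sample replaces
the deterministic power sum by a quadratic form in $N$ variables. The only
nontrivial result quoted in the proof is the Golden--Thompson inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

We call a real random variable $\zeta$ $1$-subgaussian when
$\E e^{t\zeta}\le e^{t^2/2}$ for all real $t$.

Our aim is a short proof of the two main theorems of Dai and Kosov \cite{DK}.
The first is a moment bound for random power sums over a subspace. It is
\cite[Theorem~1.1]{DK}, with the constant $8$ lowered to $5$.

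\begin{theorem}\label{th-sum}
Fix $p_0\in(0,1]$, and suppose that $\|x\|_\infty\le\sqrt\delta\,\|x\|_2$ for
all $x$ in an $N$-dimensional subspace $E$ of $\mathbb R^m$. Given independent
$1$-subgaussian random variables $\zeta_1,\ldots,\zeta_m$, put
\[
W:=\sup_{p_0\le p\le2}\ \sup_{x\in E\cap B_p^m}
\Bigl|\sum_{j=1}^m\zeta_j|x_j|^p\Bigr|.
\]
Then
\[
(\E W^r)^{1/r}\le5\sqrt{\delta\bigl(p_0^{-1}\log(2N)+r\bigr)}
\quad\forall r\ge1.
\]
\end{theorem}

Before \cite{DK}, bounds of this order were available for the single exponents
$p=2$ (Rudelson \cite{Rud99}) and $p=1$ (Talagrand \cite{Tal90}). The chaining
arguments of Talagrand \cite{Tal95} for $1<p<2$ and of Zvavitch \cite{Zva} for
$0<p<1$ lose further logarithmic factors.

Such bounds are used to embed $N$-dimensional subspaces of $L_p$ almost
isometrically into $\ell_p^m$ by choosing coordinates at random (see the survey
\cite{JS}). In this way, \cite{Tal95,Zva} reach $m$ of order
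$N\log N(\log\log N)^2$. Talagrand asked whether the last factor is needed, and
\cite{DK} shows that it is not. This is a consequence of the second theorem,
which concerns sampling discretization. It is \cite[Theorem~1.2]{DK}, where the
constants are $2^{21}$ and $2^{-20}$ in place of our $80$ and $1/8$.

\begin{theorem}\label{th-sampling}
Fix $p_0\in(0,1]$, $\varepsilon\in(0,1)$, and $K\ge1$. Let $(\Omega,\mu)$ be a
probability space, and let $F_N$ be an $N$-dimensional space, real or complex,
of bounded measurable functions such that
\[
\sup_{\omega\in\Omega}|f(\omega)|\le\sqrt{KN}\,\|f\|_{L_2(\mu)}
\quad\forall f\in F_N.
\]
Draw $m\ge80\,p_0^{-1}\varepsilon^{-2}KN\log(2N)$ points $\xi^1,\ldots,\xi^m$
independently from $\mu$. Then, outside an event of probability at most
$\exp\bigl(-\frac{m\varepsilon^2}{8KN}\bigr)$,
\[
\biggl|\frac1m\sum_{j=1}^m|f(\xi^j)|^p-\|f\|_{L_p(\mu)}^p\biggr|
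\le\varepsilon\|f\|_{L_p(\mu)}^p
\quad\forall f\in F_N\quad\forall p\in[p_0,2].
\]
\end{theorem}

If the points may be selected rather than drawn independently, then $O(N)$ of
them are now known to suffice for fixed $p_0$, $K$, and $\varepsilon$. See
\cite{RR} for $p=1$ and \cite{DKw} for $1<p<2$, both with weights, and
\cite{DKe} for equal weights and all $p\in[p_0,2]$ at once. Those results
address a different question: for independent points the factor $\log N$ is
forced by the coupon collector problem.

\subsection{Proof strategy}

Each theorem says that a random power sum is at most a multiple of a
deterministic one. We subtract this multiple, which we call the \emph{penalty},
and bound an exponential moment of the supremum of the difference.

The starting point is due to Dai and Kosov. The function $a^{p/2}$ is an average
of the functions $\phi_k(a)=1-(1-a)^k$, and for unit $y$ the quantity
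$\phi_k(|\langle{\bf v},y\rangle|^2)$ is a quadratic form in $y^{\otimes k}$. In
\cite{DK} the penalty is lifted to tensors in the same way. It becomes a
weighted sum $S_k$ of noncommuting projections whose spectrum is unknown. The
main work there is to bound $\tr e^{-tS_k}$ \cite[Lemma~2.2]{DK}, by following a
random product of projections with the help of a cofactor identity.

Our idea is to change the penalty before lifting it. By the formula for the
Laplace transform of a Poisson sum,
\[
\exp(-\text{penalty at }y)\le\E\exp\bigl(-k\langle Qy,y\rangle\bigr),
\]
where $Q$ is a sum of independent $N\times N$ matrices. A supremum of averages
is at most the average of the suprema, so we may take the penalty to be the
quadratic form $k\langle Qy,y\rangle$. Its lift has explicit eigenvalues, and
the relevant trace is at most $\det(I+ke^{-Q})$. The mean of this determinant is
bounded by the standard matrix Chernoff argument. The operator $S_k$ never
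appears, and the whole proof consists of two applications of one lemma of
Ahlswede and Winter \cite{AW}, on symmetric and on antisymmetric tensors.

Two other parts of \cite{DK} also drop out. We do not normalize the vectors, so
no weights depending on $p$ arise, and neither a maximal inequality nor
summation by parts is needed. We also prove the main estimate for random
measures, so Theorem~\ref{th-sampling} follows directly, without
symmetrization or a separate treatment of complex spaces.

Besides the lifting, we take from the proof of \cite[Lemma~2.2]{DK} the grouping
of monomials by their supports, used in Lemma~\ref{lem-quadratic}. A Poisson
number of samples occurs in that proof too, where it represents the operator
$e^{-tS_k/2}$. Applying matrix inequalities to antisymmetric powers is a
classical device \cite{Bhatia}.

\subsection{Notation}

We write $B_p^m=\{x\in\mathbb R^m\colon\sum_j|x_j|^p\le1\}$ and
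\[
\Lambda:=p_0^{-1}\log(2N),\quad\text{so that}\quad\Lambda\ge\log2.
\]
The field $\K$ is $\mathbb R$ or $\mathbb C$. All operators act on
finite-dimensional Hilbert spaces, $I$ is the identity, and $B\preceq C$ means
that $C-B$ is positive semidefinite. The unit point mass at $\omega$ is denoted
by $[\omega]$.

\subsection{Organization of the paper}

Section~\ref{sect-main} proves one deviation inequality,
Theorem~\ref{th-main}. Theorems~\ref{th-sum} and~\ref{th-sampling} are read off
from it in Sections~\ref{sect-sum} and~\ref{sect-sampling}.
Section~\ref{sect-embedding} recovers the embedding results of \cite{DK}.

\section{Reduction to a random quadratic form}\label{sect-main}

\subsection{The main construction}

Let $(\Omega,\nu)$ be a finite measure space, and let $A(\omega)$ be
self-adjoint operators on $\K^N$, measurable in $\omega$, such that
\begin{equation}\label{eq-frame}
A(\omega)\succeq0,\qquad\tr A(\omega)\le1,\qquad\int A\,d\nu=I.
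\end{equation}
In both applications, $A(\omega)$ has rank at most one. Put
$a_y(\omega):=\langle A(\omega)y,y\rangle$. For a unit vector $y$, we have
$0\le a_y\le1$ and $\int a_y\,d\nu=1$.

We call a random finite signed measure $\tau$ on $\Omega$ \emph{admissible} if
\[
\E\exp\Bigl(\int T\,d\tau\Bigr)\preceq I
\]
for every deterministic measurable operator-valued function $T$ with
$0\preceq T\preceq I$. The example to keep in mind is $\tau=\gamma[\omega]$,
where $\omega$ is fixed and $\E e^\gamma\le1$. Throughout this section,
$\sigma=\sigma_1+\cdots+\sigma_m$ is a sum of independent admissible measures.

\begin{theorem}\label{th-main}
Let $p_0\in(0,1]$ and $u\ge0$. With probability at least $1-e^{-u}$,
\[
\int a_y^{p/2}\,d\sigma\le(9\Lambda+u)\int a_y^{p/2}\,d\nu
\quad\forall y\in\K^N\quad\forall p\in[p_0,2].
\]
\end{theorem}

We first work with the functions $\phi_k(a):=1-(1-a)^k$, $k\ge1$, in place of
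$a^{p/2}$. Two standard facts are needed.

The first is the Golden--Thompson inequality: $\tr e^{B+C}\le\tr(e^Be^C)$ for
self-adjoint $B$ and $C$ \cite[Section~IX.3]{Bhatia}. We use it in the form
introduced in \cite{AW}.

\begin{lemma}\label{lem-AW}
Let $X_1,\ldots,X_n$ be independent random self-adjoint operators with
$\E e^{X_i}\preceq cI$, and let $H$ be a fixed self-adjoint operator. Then
\[
\E\tr e^{H+X_1+\cdots+X_n}\le c^n\tr e^H.
\]
\end{lemma}

\begin{proof}
For $B:=H+X_1+\cdots+X_{n-1}$, the Golden--Thompson inequality and independence
give $\E\tr e^{B+X_n}\le\E\tr\bigl(e^B\,\E e^{X_n}\bigr)\le c\,\E\tr e^B$.
Iterate.
\end{proof}

The second fact concerns the subspaces $\vee^k$ and $\wedge^k$ of symmetric and
antisymmetric tensors in $(\K^N)^{\otimes k}$ \cite[Chapter~I]{Bhatia}. For a
self-adjoint operator $B$ on $\K^N$, both are invariant under $B^{\otimes k}$
and under
\[
B^{[k]}:=B\otimes I\otimes\cdots\otimes I+\cdots+I\otimes\cdots\otimes I\otimes B.
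\]
Let $\lambda_1,\ldots,\lambda_N$ be the eigenvalues of $B$. Taking symmetric and
antisymmetric products of eigenvectors, one sees that the eigenvalues of
$B^{[k]}$, with multiplicity, are
\begin{equation}\label{eq-spectrum}
\sum_{i=1}^N\beta_i\lambda_i\quad(\beta\in\mathbb Z_{\ge0}^N,\ |\beta|=k)
\ \text{ on }\vee^k,
\qquad
\sum_{i\in J}\lambda_i\quad(J\subset\{1,\ldots,N\},\ |J|=k)
\ \text{ on }\wedge^k.
\end{equation}

\subsection{Quadratic penalties}

\begin{lemma}\label{lem-quadratic}
For every $k\ge1$ and every fixed operator $Q\succeq0$ on $\K^N$,
\[
\E\sup_{\|y\|_2=1}
\exp\Bigl(\int\phi_k(a_y)\,d\sigma-k\langle Qy,y\rangle\Bigr)
\le\det(I+ke^{-Q}).
\]
\end{lemma}

\begin{proof}
We work on $\vee^k$. The operators $T(\omega):=I-(I-A(\omega))^{\otimes k}$
satisfy $0\preceq T\preceq I$. If $\|y\|_2=1$, then $\psi:=y^{\otimes k}$ is a
unit vector in $\vee^k$, and
\[
\langle T\psi,\psi\rangle=\phi_k(a_y),\qquad
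\langle Q^{[k]}\psi,\psi\rangle=k\langle Qy,y\rangle.
\]
Since $e^{\langle B\psi,\psi\rangle}\le\tr e^B$ for self-adjoint $B$, the
supremum is at most $\tr\exp\bigl(\int T\,d\sigma-Q^{[k]}\bigr)$. Let
$q_1,\ldots,q_N\ge0$ be the eigenvalues of $Q$. By Lemma~\ref{lem-AW} with
$X_j=\int T\,d\sigma_j$ and $c=1$, and by \eqref{eq-spectrum}, the mean of this
trace is at most
\[
\tr_{\vee^k}e^{-Q^{[k]}}
=\sum_{|\beta|=k}\prod_{i=1}^Ne^{-\beta_iq_i}
\le\sum_{J\subset\{1,\ldots,N\}}k^{|J|}\prod_{i\in J}e^{-q_i}
=\det(I+ke^{-Q}).
\]
The inequality holds because at most $k^{|J|}$ multi-indices $\beta$ have
support $J$, and $\beta_i\ge1$ on the support.
\end{proof}

\subsection{The Poisson sample}

Put $M:=\nu(\Omega)$; taking traces in \eqref{eq-frame} shows that $M\ge N$. Fix
$t\ge0$. Let $n$ be a Poisson variable with mean $tM$, so that
\begin{equation}\label{eq-poisson}
\E z^n=e^{-tM(1-z)}\quad\forall z\in[0,1].
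\end{equation}
Let $\omega_1,\omega_2,\ldots$ have distribution $\nu/M$. We take all these
variables independent of each other and of $\sigma$, and set
\[
Q:=A(\omega_1)+\cdots+A(\omega_n).
\]

\begin{lemma}\label{lem-poisson}
For every $k\ge1$ and every unit vector $y$,
\[
\exp\Bigl(-t\int\phi_k(a_y)\,d\nu\Bigr)\le\E e^{-k\langle Qy,y\rangle}
\qquad\text{and}\qquad
\E\det(I+ke^{-Q})\le(1+ke^{-t/2})^N.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-poisson},
\[
\E e^{-k\langle Qy,y\rangle}
=\E\Bigl(\frac1M\int e^{-ka_y}\,d\nu\Bigr)^n
=\exp\Bigl(-t\int(1-e^{-ka_y})\,d\nu\Bigr).
\]
The first inequality follows, since $1-e^{-ka}\le\phi_k(a)$ for $a\in[0,1]$.

For the second, we work on $\wedge^\ell$, where $1\le\ell\le N$. By
\eqref{eq-spectrum}, the eigenvalues of $A(\omega)^{[\ell]}$ on this space lie
between $0$ and $\tr A(\omega)\le1$. Moreover,
$\int A^{[\ell]}\,d\nu=I^{[\ell]}=\ell I$. As $e^{-s}\le1-s/2$ on $[0,1]$, we get
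\[
\E e^{-A(\omega_i)^{[\ell]}}\preceq\Bigl(1-\frac\ell{2M}\Bigr)I.
\]
Lemma~\ref{lem-AW} with $H=0$, applied conditionally on $n$, and
\eqref{eq-poisson} now give
\[
\E\tr_{\wedge^\ell}e^{-Q^{[\ell]}}
\le\binom N\ell\,\E\Bigl(1-\frac\ell{2M}\Bigr)^n
=\binom N\ell e^{-t\ell/2}.
\]
It remains to sum over $\ell$, because \eqref{eq-spectrum} yields
$\det(I+ke^{-Q})=1+\sum_{\ell=1}^Nk^\ell\tr_{\wedge^\ell}e^{-Q^{[\ell]}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}

Take $t:=4p_0^{-1}\log N$ and $\eta:=e^{-t/2}=N^{-2/p_0}$, and let
\[
Z_k:=\sup_{\|y\|_2=1}
\exp\Bigl(\int\phi_k(a_y)\,d\sigma-t\int\phi_k(a_y)\,d\nu\Bigr).
\]
By Lemmas~\ref{lem-poisson} and~\ref{lem-quadratic},
\[
\E Z_k
\le\E_Q\E_\sigma\sup_{\|y\|_2=1}
\exp\Bigl(\int\phi_k(a_y)\,d\sigma-k\langle Qy,y\rangle\Bigr)
\le\E_Q\det(I+ke^{-Q})\le(1+k\eta)^N.
\]
Since $\sum_{k\ge1}(1+k)^{-2}<1$, Markov's inequality shows that, with
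probability at least $1-e^{-u}$, we have $Z_k\le e^u(1+k)^2(1+k\eta)^N$ for all
$k$. On this event, for every $k\ge1$ and every unit vector $y$,
\begin{equation}\label{eq-level}
\int\phi_k(a_y)\,d\sigma
\le t\int\phi_k(a_y)\,d\nu+u+2\log(1+k)+N\log(1+k\eta).
\end{equation}

We now average over $k$. Let $p\in[p_0,2]$, $\alpha:=p/2$, and
$b_k:=(-1)^{k+1}\binom\alpha k\ge0$. The binomial series gives
\[
\sum_{k\ge1}b_k=1,\qquad
\sum_{k\ge1}b_k\phi_k(a)=a^\alpha\quad\forall a\in[0,1].
\]
For $h>0$, the second identity with $a=1-e^{-hs}$ and Frullani's formula
$\log(1+c)=\int_0^\infty(1-e^{-cs})e^{-s}\,\frac{ds}s$ give
\[
\sum_{k\ge1}b_k\log(1+kh)
=\int_0^\infty(1-e^{-hs})^\alpha e^{-s}\,\frac{ds}s
\le h^\alpha\,\Gamma(\alpha)\le\frac{h^\alpha}\alpha.
\]
Multiply \eqref{eq-level} by $b_k$ and sum over $k$. Since $N\eta^\alpha\le1$,
\[
\int a_y^\alpha\,d\sigma
\le t\int a_y^\alpha\,d\nu+u+\frac{2+N\eta^\alpha}\alpha
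\le t\int a_y^\alpha\,d\nu+u+\frac6{p_0}.
\]
Finally, $\int a_y^\alpha\,d\nu\ge\int a_y\,d\nu=1$, and
$t+6p_0^{-1}\le9\Lambda$ because $6\le9\log2$. This proves the inequality for
unit vectors, and hence, by homogeneity, for all $y$.
\qed

\section{Proof of Theorem~\ref{th-sum}}\label{sect-sum}

Identify $E$ isometrically with $\mathbb R^N$, and let ${\bf v}_j\in E$ satisfy
$\langle{\bf v}_j,x\rangle=\delta^{-1/2}x_j$ for all $x\in E$. The hypothesis
says that $\|{\bf v}_j\|_2\le1$, and we have
$\delta\sum_j\langle{\bf v}_j,x\rangle^2=\|x\|_2^2$. Thus \eqref{eq-frame} holds
for
\[
\Omega:=\{1,\ldots,m\},\qquad\nu(\{j\}):=\delta,\qquad
A(j):={\bf v}_j{\bf v}_j^*,
\]
and $a_x(j)=x_j^2/\delta$.

For $\theta\in\mathbb R$, the independent measures
$\sigma_j:=(\theta\zeta_j-\theta^2/2)[j]$ are admissible. Indeed, every
eigenvalue $s$ of $T(j)$ lies in $[0,1]$, and so
\[
\E e^{s(\theta\zeta_j-\theta^2/2)}\le e^{\theta^2(s^2-s)/2}\le1.
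\]
Fix $u\ge0$ and put $\rho:=\sqrt{2\delta(10\Lambda+u)}$. Apply
Theorem~\ref{th-main} for $\theta=\rho$ and for $\theta=-\rho$, with $u+\log2$
in place of $u$. With probability at least $1-e^{-u}$, for all $x\in E$ and
$p\in[p_0,2]$,
\[
\rho\,\Bigl|\sum_{j=1}^m\zeta_j|x_j|^p\Bigr|
\le\Bigl(\frac{\rho^2}2+\delta(10\Lambda+u)\Bigr)\sum_{j=1}^m|x_j|^p
=\rho^2\sum_{j=1}^m|x_j|^p.
\]
Therefore,
\[
\mathbb P\bigl(W^2>2\delta(10\Lambda+u)\bigr)\le e^{-u}\quad\forall u\ge0.
\]
So $W^2$ is stochastically dominated by $2\delta(10\Lambda+U)$, where $U$ is a
standard exponential variable. With $n:=\lceil r\rceil\le2r$, we have
$\E U^n=n!\le n^n$, and Minkowski's inequality gives
\[
(\E W^r)^{2/r}\le(\E W^{2n})^{1/n}\le2\delta(10\Lambda+n)\le20\delta(\Lambda+r).
\]
The theorem follows, since $\sqrt{20}<5$.
\qed

\section{Proof of Theorem~\ref{th-sampling}}\label{sect-sampling}

Identify $(F_N,\|\cdot\|_{L_2(\mu)})$ isometrically with $\K^N$. By the
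hypothesis, there are vectors ${\bf v}(\omega)$ of norm at most one with
${\bf v}(\omega)^*f=(KN)^{-1/2}f(\omega)$ for all $f\in F_N$. Then
\eqref{eq-frame} holds for
\[
\nu:=KN\mu,\qquad A(\omega):={\bf v}(\omega){\bf v}(\omega)^*,
\]
and $a_f=|f|^2/(KN)$.

For $|\theta|\le1/2$, the independent measures
$\sigma_j:=\theta([\xi^j]-\mu)-\theta^2\mu$ are admissible. To see this, let
$0\preceq T\preceq I$ and $\overline T:=\int T\,d\mu$. The operator
\[
X:=\int T\,d\sigma_j=\theta\bigl(T(\xi^j)-\overline T\bigr)-\theta^2\overline T
\]
has norm at most $|\theta|+\theta^2\le1$, and
\[
\E X=-\theta^2\overline T,\qquad
\E X^2=\theta^2\int T^2\,d\mu-(\theta^2-\theta^4)\overline T^{\,2}
\preceq\theta^2\overline T.
\]
As $e^s\le1+s+s^2$ on $[-1,1]$, we obtain $\E e^X\preceq I+\E X+\E X^2\preceq I$.

Put $D:=m\varepsilon^2/(KN)$, so that $D\ge80\Lambda$, and let $u:=D/8+\log2$.
Then $9\Lambda+u\le D/4$. Apply Theorem~\ref{th-main} for $\theta=\varepsilon/2$
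and for $\theta=-\varepsilon/2$. Outside an event of probability at most
$2e^{-u}=e^{-D/8}$, for all $f\in F_N$ and $p\in[p_0,2]$,
\[
\frac\varepsilon2\,\biggl|\sum_{j=1}^m|f(\xi^j)|^p-m\|f\|_{L_p(\mu)}^p\biggr|
\le\Bigl(\frac{m\varepsilon^2}4+\frac{KND}4\Bigr)\|f\|_{L_p(\mu)}^p
=\frac{m\varepsilon^2}2\,\|f\|_{L_p(\mu)}^p.
\]
Dividing by $m\varepsilon/2$ completes the proof.
\qed

\medskip
The rank of $A(\omega)$ played no role here. The same bound therefore holds for
the sums $\sum_j\langle A_jy,y\rangle^{p/2}$, where the $A_j\succeq0$ are
independent and identically distributed, $\tr A_j\le1$, and $\E A_j=(KN)^{-1}I$.
Under these assumptions, this gives the extension anticipated in
\cite[Section~1.2]{DK}.

\section{Weighted discretization and embeddings of subspaces}
\label{sect-embedding}

For completeness, we derive the two corollaries of \cite[Section~5]{DK} in the
usual way. We use Lewis's theorem \cite{Lewis}, which is proved for $p<1$ in
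\cite[Theorem~2.1]{SZ}. It states that an $N$-dimensional subspace $F_N$ of the
real space $L_p(\mu)$ has a basis $f_1,\ldots,f_N$ such that, with
$G:=(\sum_if_i^2)^{1/2}$, the functions $f_i/G$ are orthonormal with respect to
the measure $G^p\,d\mu$ on $\{G>0\}$. Point values are defined by fixing
representatives of this basis.

\begin{corollary}\label{cor-weighted}
Let $F_N$ be as above, with $p\in(0,2]$. If $\varepsilon\in(0,1)$ and
$m\ge80\max\{1,p^{-1}\}\varepsilon^{-2}N\log(2N)$, then one can find points
$\xi^1,\ldots,\xi^m$ and positive weights $\lambda_1,\ldots,\lambda_m$ with
\[
\biggl|\sum_{j=1}^m\lambda_j|f(\xi^j)|^p-\|f\|_{L_p(\mu)}^p\biggr|
\le\varepsilon\|f\|_{L_p(\mu)}^p\quad\forall f\in F_N.
\]
\end{corollary}

\begin{proof}
The measure $d\mu':=N^{-1}G^p\,d\mu$ on $\{G>0\}$ has mass one. For
$f=\sum_iy_if_i$, we have $|f/G|\le\|y\|_2=\sqrt N\,\|f/G\|_{L_2(\mu')}$ and
$\|f\|_{L_p(\mu)}^p=N\|f/G\|_{L_p(\mu')}^p$. Apply Theorem~\ref{th-sampling} to
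the functions $f/G$, with $K=1$ and $p_0=\min\{p,1\}$, and take
$\lambda_j:=Nm^{-1}G(\xi^j)^{-p}$.
\end{proof}

\begin{corollary}\label{cor-embedding}
There is an absolute constant $C$ such that, for $p\in(0,2]$ and
$\varepsilon\in(0,1)$, the space $F_N$ is $(1+\varepsilon)$-isomorphic to a
subspace of $\ell_p^m$ for some $m\le Cp^{-3}\varepsilon^{-2}N\log(2N)$.
\end{corollary}

\begin{proof}
Use Corollary~\ref{cor-weighted} with accuracy $\kappa:=p\varepsilon/8\le1/4$
and the smallest allowed $m$, which has the stated size. The map
$f\mapsto(\lambda_j^{1/p}f(\xi^j))_{j\le m}$ has distortion at most
\[
\Bigl(\frac{1+\kappa}{1-\kappa}\Bigr)^{1/p}\le e^{4\kappa/p}
=e^{\varepsilon/2}\le1+\varepsilon.\qedhere
\]
\end{proof}

\section*{Use of AI Tools}

The arguments and the text of this paper were produced by an AI system. They
have not been refereed.

\end{document}
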